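\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\he}{\widehat{e}}
\newcommand{\rat}[2]{\langle #1:#2\rangle}
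\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Chern-Simons-Schr\"odinger without Decay]{Large Data Well-posedness of the Chern-Simons-Schr\"odinger System without Decay at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Chern-Simons-Schr\"odinger system on $\R_t\times\R^2_x$ for data that need not decay, so that the charge and the magnetic flux may be infinite. We prove large data local well-posedness for every $s>\frac12$ in gauge-invariant spaces $X^s$ which contain $H^s$ and the uniformly local spaces $H^r_{\ul}$, $r>s+1$. Uniqueness is unconditional. The flow obeys a weak Lipschitz bound, and this bound is false for $0\le s<\frac12$. Above the self-dual coupling we deduce global existence and uniqueness for all data of finite energy, with no assumption on the charge, and for periodic data in $X^s$.
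\end{abstract}

\maketitle

\section{Introduction}

The Chern-Simons-Schr\"odinger system of Jackiw and Pi \cite{JP} couples a complex field $\phi$ on $\R_t\times\R^2_x$ to a real 1-form $A=(A_0,A_x)$:
\begin{equation}\label{CSS}
\left\{\begin{aligned}
\DD_t\phi-\ii\,\DD_j\DD_j\phi&=-\ii\kappa|\phi|^2\phi\;,\\
\curl A_x&=-\tfrac12|\phi|^2\;,\\
\partial_tA_x-\nabla A_0&=J^\perp\;.
\end{aligned}\right.
\end{equation}
Here $\DD=\partial+\ii A$, $J=\im(\overline\phi\,\DD_x\phi)$, $v^\perp=(-v_2,v_1)$, $\curl v=\partial_1v_2-\partial_2v_1$ and $\kappa\in\R$. The system describes planar charged particles, each of which carries magnetic flux. It is invariant under the gauge transformations $(\phi,A)\mapsto(\ee^{\ii f}\phi,A-\mathrm{d}f)$. It formally conserves the charge $\int|\phi|^2$ and the energy
\[
\cE=\int_{\R^2}\Big(\frac12|\DD_x\phi|^2+\frac\kappa4|\phi|^4\Big)\dd x\;.
\]

In the Coulomb gauge $\dv A_x=0$, Berg\'e-de\,Bouard-Saut \cite{BBS} proved local well-posedness in $H^2$, and Huh \cite{Huh} proved uniqueness in $L^\infty_tH^1$. Our starting point is the theorem of Lim \cite{Lim}: the system is locally well-posed in $H^s$ for all $s\ge1$ and large data, the flow is Lipschitz in $H^{s-1}$, and a solution persists while its $H^1$ norm is bounded. Liu-Smith-Tataru \cite{LST} treated small data in $H^s$, $s>0$, in the heat gauge. Liu-Smith \cite{LS} treated equivariant data in $L^2$.

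All of these results assume that the charge is finite. This excludes the states of positive density, such as the vortex lattices of \cite{Ole}, and it also excludes some states of finite energy. The obstruction is the Gauss law, the second equation in \eqref{CSS}. If $\phi$ does not decay, the Biot-Savart integral diverges and $A_x$ is unbounded in every gauge. Our goal is to remove the decay assumption from Lim's theorem altogether, and to do so below the energy regularity.

The closest work with non-zero behaviour at infinity is due to Zhao \cite{Zhao}. He proves global well-posedness at finite energy for Manton's variant of \eqref{CSS}, in which $1-|\phi|^2$ and the magnetic field are square integrable; see also \cite{Dem} for closed surfaces, and \cite{Ger} for the Gross-Pitaevskii equation. For the cubic Schr\"odinger equation on the line, non-decaying data are studied in \cite{DSS,Kla,KWXZ}. We know of no earlier well-posedness result for \eqref{CSS} with infinite charge.

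\subsection{Statement of Results}

We use a version of the Coulomb gauge that has finite range. Write $B_R=B(0,R)$. Fix a radial $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$, $\eta(0)>0$ and $\int\eta=1$, and put
\[
G=\tfrac1{2\pi}\big(\log|x|-\eta*\log|x|\big)\;,\qquad k=\nabla^\perp G\;.
\]
Then $G$ is radial and supported in $B_1$, $\triangle G=\delta-\eta$, and $|k(x)|\le(2\pi|x|)^{-1}$. Every vector field satisfies
\begin{equation}\label{hodge}
w=\eta*w+\nabla G*\dv w+k*\curl w\;.
\end{equation}
We solve the following system for the pair $(\phi,\alpha)$:
\begin{equation}\label{LC}
\left\{\begin{aligned}
&\DD_t\phi-\ii\,\DD_j\DD_j\phi=-\ii\kappa|\phi|^2\phi\;,\\
&A_x=\alpha-\tfrac12k*|\phi|^2\;,\qquad A_0=k_j*J_j\;,\\
&\partial_t\alpha=\eta*J^\perp\;,\qquad \curl\alpha=-\tfrac12\eta*|\phi|^2\;.
\end{aligned}\right.
\end{equation}
For smooth solutions, \eqref{hodge} with $w=J^\perp$ and the identity $\partial_t|\phi|^2=-2\dv J$ show that \eqref{LC} is equivalent to \eqref{CSS} with the gauge condition $A_0=k_j*J_j$. By \eqref{hodge} with $w=A_x$, any initial pair $(\phi,A_x)$ that obeys the Gauss law can be gauged into this form, with the smooth potential $\alpha=\eta*A_x$.

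The free Schr\"odinger group is unbounded on uniformly local Sobolev spaces, because waves of frequency $\lambda$ can focus from a ball of radius about $\lambda$. We therefore measure the frequency $\lambda$ on balls of that radius. Below, $\PP_\lambda$, $\lambda\in\{1,2,4,\dots\}$, are the inhomogeneous Littlewood-Paley operators, and $C^m$ is the space of functions with bounded derivatives up to order $m$. We fix a real $\chi\in C_c^\infty(B_2)$ with $\chi\ge0$ and $\chi=1$ on $B_1$.

\begin{definition}
A {\em background} is a smooth real vector field $\beta$ on $\R^2$ such that $\curl\beta$ and all its derivatives are bounded. For a distribution $u$ and $y\in\R^2$ put
\[
u^y(z)=\exp\Big(\ii\int_0^1\beta(y+\tau z)\cdot z\dd\tau\Big)u(y+z)\;,\qquad
e_\lambda(u;y)=\|\PP_\lambda(\chi u^y)\|_{L^2_z}\;,
\]
\[
\|u\|_{\lambda,R}=\sup_{y_0\in\R^2}\|e_\lambda(u;\cdot)\|_{L^2(B(y_0,R))}\;,\qquad
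\|u\|_{X^s_\beta}^2=\sum_\lambda\lambda^{2s}\|u\|_{\lambda,\lambda}^2\;.
\]
We also write $\|u\|_{H^s_{\ul,\beta}}=\sup_y\|\chi u^y\|_{H^s}$ and $\|u\|_{H^s_\beta}^2=\int\|\chi u^y\|_{H^s}^2\dd y$.

Let $\cD^s$ be the set of pairs $(\phi,\alpha)$ such that $\alpha$ is a background, $\phi\in X^s_\alpha$ and $\curl\alpha=-\frac12\eta*|\phi|^2$. The {\em size} of such a pair is $\|\phi\|_{X^s_\alpha}$. A {\em $\cD^s$ solution} is a curve in $\cD^s$ of locally bounded size which is continuous, and satisfies \eqref{LC}, in the sense of distributions.
\end{definition}

These norms are gauge-invariant. We have $H^s_\beta\subset X^s_\beta\subset H^s_{\ul,\beta}$, and $H^r_{\ul,\beta}\subset X^s_\beta$ for $r>s+1$. For $s>\frac12$, all products in \eqref{LC} are defined by the usual multiplication laws in $H^s_{\loc}$.

\begin{theorem}[Main Theorem]\label{main}
Let $s>\frac12$ and $\kappa\in\R$. There is an integer $\ell=\ell(s)$, and for each $D>0$ there are $T=T(s,D)>0$ and $C=C(s,D)$, such that the following holds.
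\begin{enumerate}[(i)]
\item Every $(\phi^\ini,\alpha^\ini)\in\cD^s$ of size at most $D$ is the initial value of a $\cD^s$ solution on $[-T,T]$. This solution satisfies \eqref{CSS}, and $\phi\in C([-T,T],X^s_{\alpha^\ini})$ with norm at most $CD$. Two $\cD^s$ solutions on an interval coincide if they agree at one time.
\item If $(\phi,\alpha)$ and $(\phi',\alpha')$ are two such solutions, $\beta=\alpha(0)$ and $\|\alpha(0)-\alpha'(0)\|_{C^\ell}\le1$, then for $|t|\le T$
\begin{equation}\label{lip}
\|(\phi-\phi')(t)\|_{X^{s-1}_\beta}+\|(\alpha-\alpha')(t)\|_{C^\ell}
\le C\Big(\|(\phi-\phi')(0)\|_{X^{s-1}_\beta}+\|(\alpha-\alpha')(0)\|_{C^\ell}\Big)\;.
\end{equation}
On data of size at most $D$, the solution map is continuous from $X^s_\beta\times(\beta+C^\ell)$ to $C([-T,T],X^s_\beta\times(\beta+C^\ell))$. It is also continuous from $L^2_\loc\times C^\infty_\loc$ to $C([-T,T],L^2_\loc\times C^\infty_\loc)$.
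\end{enumerate}
Moreover, let $\frac12<\sigma\le s$. If a $\cD^\sigma$ solution on $[-T_1,T_1]$ satisfies $\|\phi(t)\|_{H^\sigma_{\ul,\alpha(t)}}\le K$, then
\begin{equation}\label{persist}
\sup_{|t|\le T_1}\|\phi(t)\|_{Y}\le C(s,\sigma,K,T_1)\|\phi(0)\|_Y\qquad\text{for }Y=X^s_{\alpha(0)}\text{ and for }Y=H^s_{\alpha(0)}\;.
\end{equation}
In particular, a $\cD^s$ solution can be continued as long as its $H^\sigma_{\ul,\alpha(t)}$ norm stays bounded.
\end{theorem}

For $\phi^\ini\in H^s$, $s\ge1$, with its Coulomb potential, $\alpha^\ini$ is bounded with all derivatives and $H^s_{\alpha^\ini}=H^s$. Our solution is then a gauge transform of Lim's. So Theorem \ref{main} extends each part of his theorem to a larger class of data, and replaces $H^1$ by $H^{1/2+}_\ul$ in the blow-up criterion.

We call $(\phi,\alpha)$ {\em periodic} if there is a lattice such that translation by each lattice vector acts on $(\phi,\alpha)$ as a smooth gauge transformation. A periodic pair obeying the constraint on $\curl\alpha$ lies in $\cD^s$ exactly when $\phi\in H^{s+1}_\loc$.

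\begin{corollary}[Global well-posedness]\label{global}
Let $\kappa>-1$.
\begin{enumerate}[(i)]
\item Let $\phi^\ini\in H^1_\loc$, let $\alpha^\ini$ be smooth with $\curl\alpha^\ini=-\frac12\eta*|\phi^\ini|^2$, and assume only that $\DD_x\phi^\ini\in L^2$. Then $(\phi^\ini,\alpha^\ini)\in\cD^1$, the solution is global, and its energy is finite and conserved.
\item For periodic data in $\cD^s$, $s>\frac12$, the solution is global.
\end{enumerate}
\end{corollary}

The range of $s$ in \eqref{lip} is optimal, except possibly for the endpoint.

\begin{proposition}\label{sharp}
Let $0\le s<\frac12$. Then \eqref{lip} fails for every choice of $\ell\ge1$, $T>0$ and $C$, even on a bounded subset of $\cD^s$ consisting of pairs with $\phi\in C_c^\infty(B_1)$.
\end{proposition}

\begin{remark}
The class $\cD^s$ is large. Take any bounded family $(f_j)_{j\in\mathbb{Z}^2}$ in $C_c^\infty(B_{1/2})$ and choose $\alpha$ with $\curl\alpha=-\frac12\eta*\sum_j|f_j(\cdot-j)|^2$. Define $\phi$ by $\phi^j=f_j$ on $B_{1/2}$, and $\phi=0$ away from these discs. Then $(\phi,\alpha)\in\cD^s$ for all $s$. Similarly, disjoint bumps of unit charge and radii $2^j$, with suitable phases, have finite energy and infinite charge.
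\end{remark}

We do not decide whether some weaker form of well-posedness holds in $\cD^s$ for $s\le\frac12$. In particular, the results of \cite{LST,LS} at those regularities are not contained in ours. We also do not prove global existence for general non-decaying data.

\subsection{Overview of the proof}

In the frame $u\mapsto u^y$ the potential is bounded near $z=0$, uniformly in $y$. Since \eqref{LC} has finite range, $\chi\phi^y$ solves an ordinary Schr\"odinger equation. Its right-hand side contains a term $\nabla\chi\cdot\nabla\phi^y$, which loses a derivative. We show in Section \ref{s:loc} that this term contributes an exact divergence in $y$ to $\partial_te_\lambda^2$. This one identity gives both an energy estimate on balls of radius $\lambda$ and a local smoothing estimate.

On time intervals of length $\lambda^{-1}$, the frequency $\lambda$ part of $\chi\phi^y$ is a superposition of free waves. In Section \ref{s:multi} we estimate the cubic terms on such intervals. We write $A_x\cdot\nabla\phi$ and $A_0\phi$ together as a two-body interaction, which turns out to be an angular derivative in the relative position. Section \ref{s:apriori} derives the a priori bounds.

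Section \ref{s:diff} proves \eqref{lip}. As noted in \cite{Lim}, the $\mathrm{high}\times\mathrm{high}\to\mathrm{low}$ interactions in $A_0$ obstruct this estimate below $H^1$. At a fixed time, the frequency $\nu$ contributes $\nu^{2-2s}$. Local smoothing improves this to $\nu^{1-2s}$ after integration in time, which is summable exactly when $s>\frac12$.

Several ideas are borrowed. Frequency-dependent time intervals go back to \cite{BGT}, and were combined with energy estimates in \cite{KT,IKT}. Spatial localisation at the scale of the frequency appears in \cite{MMT,LST}. Gauges that treat low and high frequencies differently appear in \cite{Dem,LST,Zhao}, and angular smoothing was first applied to \eqref{CSS} in \cite{LST}. The phase in $u^y$ is the one used in magnetic pseudodifferential calculus \cite{MP}. We also use frequency-localised density-flux identities as in \cite{IT}, and frequency envelopes \cite{Tao}.

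\section{Notations and Preliminaries}

We fix $s>\frac12$ and $\sigma\in(\frac12,\min(s,1))$. It suffices to prove \eqref{persist} for such $\sigma$. Put
\[
\varepsilon=\tfrac18(2\sigma-1)\;,\qquad L=\lceil s\rceil+5\;,\qquad\ell=2L+2\;,
\]
so that $s-\frac12>\sigma-\frac12=4\varepsilon$. Constants may depend on $s,\sigma,\kappa$ and $\|\curl\beta\|_{C^\ell}$. For $\beta=\alpha$ with $(\phi,\alpha)\in\cD^s$, the last norm is controlled by the size, since $\sup_y\|\phi\|_{L^2(B(y,1))}\le C\|\phi\|_{X^s_\alpha}$ with $C$ independent of $\alpha$. We drop the subscript $\beta$ when the background is fixed. Our estimates do not depend on the direction of time, so we take $t\ge0$.

The letters $\lambda,\mu,\nu,N$ denote dyadic numbers, $\varphi_\lambda$ is the symbol of $\PP_\lambda$, and $\rat\lambda\nu=\max(\lambda/\nu,\nu/\lambda)$. A function has {\em frequency $\lambda$} if its Fourier transform is supported in $\operatorname{supp}\varphi_\lambda\subset\{|\xi|\le2\lambda\}$. We write $\langle u,v\rangle=\int u\overline v$. We shall often use that
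\begin{equation}\label{offdiag}
\|\PP_\lambda f\PP_\nu\|_{L^2\to L^2}\lesssim\max(\lambda,\nu)^{-m}\|f\|_{C^m}\qquad\text{if }\rat\lambda\nu\ge8\;.
\end{equation}

\subsection{Local frames}

Let $b=\curl\beta$. Differentiating the definition of $u^y$ gives
\begin{align}
\big((\nabla+\ii\beta)u\big)^y&=(\nabla_z+\ii\beta^y)u^y\;,&\beta^y(z)&=z^\perp\int_0^1\tau\,b(y+\tau z)\dd\tau\;,\label{framez}\\
(\nabla_y+\ii\beta(y))u^y&=(\nabla_z+\ii\Gamma^y)u^y\;,&\Gamma^y(z)&=-z^\perp\int_0^1(1-\tau)\,b(y+\tau z)\dd\tau\;.\label{framey}
\end{align}
The fields $\beta^y$ and $\Gamma^y$ are bounded in $C^\ell$ on compact sets, uniformly in $y$. To compare different cutoffs we define
\[
\te_\lambda(u;y)=\sum_\nu\rat\lambda\nu^{-L}\|e_\nu(u;\cdot)\|_{L^2(B(y,10))}\;.
\]

\begin{lemma}\label{window}
If $\zeta$ is supported in $B_8$, then $\|\PP_\lambda(\zeta u^y)\|_{L^2}\lesssim\|\zeta\|_{C^L}\,\te_\lambda(u;y)$.
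\end{lemma}
\begin{proof}
By Stokes' theorem, $u^y(z)=c\,\ee^{\ii F(z)}u^{y+h}(z-h)$. Here $c$ is a unimodular constant and $\pm F(z)$ is the flux of $b$ through the triangle with vertices $y,y+h,y+z$. The function $F$ is bounded in $C^L(B_8)$ for $|h|\le10$. Multiply by $\zeta(z)\chi(z-h)$ and integrate in $h$. This writes $\zeta u^y$ as an integral over $|h|\le10$ of translates of $\chi u^{y+h}$, multiplied by functions of $C^L$ norm $\lesssim\|\zeta\|_{C^L}$. Now apply \eqref{offdiag}.
\end{proof}

From the definitions and a covering argument, for $R\ge R'\ge1$,
\begin{equation}\label{cover}
\begin{gathered}
\te_\nu\le\rat\lambda\nu^L\,\te_\lambda\;,\qquad
\|u\|_{\lambda,R'}\le\|u\|_{\lambda,R}\lesssim\frac R{R'}\|u\|_{\lambda,R'}\;,\\
\sup_y\te_\lambda(u;y)\lesssim\sum_\nu\rat\lambda\nu^{-L}\|u\|_{\nu,1}\;,\qquad
\|\te_\lambda\|_{L^2(B(y_0,R))}\lesssim\sum_\nu\rat\lambda\nu^{-L}\|u\|_{\nu,R}\;.
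\end{gathered}
\end{equation}
These bounds and Lemma \ref{window} give the embeddings stated in the Introduction, and $\te_\lambda(u;y)\lesssim\lambda^{-\sigma}\|u\|_{H^\sigma_\ul}$. Replacing $\beta$ by $\beta+c$ multiplies $u^y$ by $\exp(\ii\int_0^1c(y+\tau z)\cdot z\dd\tau)$. Hence the norms $X^s$, $X^{s-1}$, $H^s$ and $H^\sigma_\ul$ of the two backgrounds are equivalent, with constants depending on $\|c\|_{C^L}$.

\subsection{Estimates for free waves}

We use Bourgain's bilinear estimate \cite{Bou}. If $f$ and $g$ have frequencies $\lambda\ge\nu$, then
\begin{equation}\label{bilin}
\big\|\ee^{\ii t\triangle}f\,\ee^{\ii t\triangle}g\big\|_{L^2(\R\times\R^2)}\lesssim(\nu/\lambda)^{\frac12}\|f\|_{L^2}\|g\|_{L^2}\;.
\end{equation}
We also use the angular smoothing estimate of Hoshiro and Sugimoto \cite{Hos,Sug}. With $\theta$ the polar angle of $z\in\R^2$, it reads
\begin{equation}\label{angular}
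\big\||z|^{-1}|\partial_\theta|^{\frac12}\ee^{\ii t\triangle}f\big\|_{L^2(\R\times\R^2)}\lesssim\|f\|_{L^2}\;.
\end{equation}
We recall the proof. A solution with angular mode $n\ne0$ has the form $\ee^{\ii n\theta}\int_0^\infty\ee^{-\ii t\rho^2}J_n(\rho|z|)g(\rho)\rho\dd\rho$, where $J_n$ is the Bessel function. Apply Plancherel's theorem in $t$ and use $\int_0^\infty J_n(r)^2\dd r/r=1/(2|n|)$.

For a time interval $I$ put
\[
\|u\|_{Z(I)}=\|u\|_{L^\infty(I,L^2)}+\|(\partial_t-\ii\triangle)u\|_{L^1(I,L^2)}\;.
\]
By Duhamel's formula, $u$ is a superposition of free waves cut off in time, of total mass at most $\|u\|_{Z(I)}$. Therefore a multilinear bound of the form $\int|\mathcal{M}(u_0,\dots,u_3)|\dd t\le C\prod\|u_j(0)\|_{L^2}$ for free waves implies $\int_I|\mathcal{M}(u_0,\dots,u_3)|\dd t\le C\prod\|u_j\|_{Z(I)}$ for all functions with the same frequencies.

\section{The Localised Principal Operator}\label{s:loc}

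\subsection{The equation in a local frame}

Let $\chi_0=\chi$. For $j=1,2$ choose a real $\chi_j\in C_c^\infty(B_{3j+2})$ equal to $1$ on $B_{3j+1}$. Define
\[
\cN(u_1,u_2,u_3)=\big(k*(u_2\overline{u_3})\big)\cdot\nabla u_1-u_1\,k_i*(\overline{u_3}\,\partial_iu_2)-\ii\kappa\,u_1u_2\overline{u_3}\;.
\]
Since $\dv k=0$, we have $k_i*(\overline\Phi\partial_i\Phi)=\ii\,k_i*\im(\overline\Phi\partial_i\Phi)$. It follows that the operator $\cN(\cdot,\Phi,\Phi)$ is skew-symmetric.

Let $(\phi,\alpha)$ solve \eqref{LC}, and let $\beta$ be a time-independent background. For $j\in\{0,1\}$ put
\[
U=\chi_j\phi^y\;,\qquad\Phi=\chi_{j+1}\phi^y\;,\qquad a=-\tfrac12k*|\Phi|^2\;,\qquad\gamma(t,z)=\beta^y(z)+(\alpha-\beta)(t,y+z)\;,
\]
where $\gamma$ is smoothly cut off outside $B_8$. By \eqref{framez}, on $B_{3j+3}$ the covariant gradient in the frame $y$ is $\nabla+\ii\gamma+\ii a$, and
\begin{equation}\label{current}
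J(y+\cdot)=\im(\overline\Phi\nabla\Phi)+(\gamma+a)|\Phi|^2\;.
\end{equation}
Expanding the first equation of \eqref{LC} and multiplying by $\chi_j$, we obtain
\begin{equation}\label{local}
(\partial_t-\ii\triangle+2\gamma\cdot\nabla)U+2\ii\nabla\chi_j\cdot\nabla\Phi=\cN(U,\Phi,\Phi)+\cR\;,
\end{equation}
where
\[
\cR=\Big[-\ii\triangle\chi_j+2(\gamma+a)\cdot\nabla\chi_j-\chi_j\dv\gamma-\ii\chi_j|\gamma+a|^2-\ii\chi_j\,k_i*\big((\gamma+a)_i|\Phi|^2\big)\Big]\Phi\;.
\]

\subsection{Energy and local smoothing estimates}

In this subsection $u\in L^\infty([0,T],H^\sigma_\ul)$ with $T\le1$, and $U=\chi u^y$, $\Phi=\chi_1u^y$. We assume that
\begin{equation}\label{linear}
(\partial_t-\ii\triangle+2\gamma\cdot\nabla)U+2\ii\nabla\chi\cdot\nabla\Phi=F\;,
\end{equation}
where $\gamma$ is real and bounded in $C^\ell_z$, and $F$ is bounded in $H^{-2}_z$, uniformly in $t$ and $y$.

For $\lambda\ge2$ write $\varphi_\lambda^2=\sum_{\mathbf{e}}q_{\mathbf{e}}$, where $\mathbf{e}$ runs over the four unit vectors along the axes. We take $q_{\mathbf{e}}\ge0$ to be $\varphi_\lambda^2$ times a fixed smooth angular cutoff to $\{\xi\cdot\mathbf{e}\ge\frac12|\xi|\}$. Throughout, $q$ denotes $\varphi_\lambda^2$ or one of the $q_{\mathbf{e}}$, and also the associated Fourier multiplier. Let $Q_i=-\ii\partial_iq$, and define
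\[
m_q(t,y)=\langle qU,U\rangle\;,\qquad p_q(t,y)=2\big(\langle Q_1U,U\rangle,\langle Q_2U,U\rangle\big)\;.
\]

\begin{lemma}\label{flux}
We have $\partial_tm_q+\dv_yp_q=2\re\langle F,qU\rangle+O(\te_\lambda^{\,2})$.
\end{lemma}
\begin{proof}
Equation \eqref{linear} gives
\[
\partial_tm_q=2\re\langle F,qU\rangle-4\re\langle\ii\nabla\chi\cdot\nabla\Phi,qU\rangle-4\re\langle\ii\gamma_iU,Q_iU\rangle+4\re\langle U\dv\gamma,qU\rangle\;.
\]
By \eqref{framey}, $(\nabla_y+\ii\beta(y))U=\nabla_zU-\Phi\nabla\chi+\ii\Gamma^yU$. The terms $\ii\beta_i(y)U$ and $\partial_{z_i}U$ have purely imaginary inner products with $Q_iU$. Hence
\[
\dv_yp_q=4\re\langle-\Phi\,\partial_i\chi+\ii\Gamma^y_iU,Q_iU\rangle
=4\re\langle\ii\nabla\chi\cdot\nabla\Phi+\ii\Phi\triangle\chi,qU\rangle+4\re\langle\ii\Gamma^y_iU,Q_iU\rangle\;.
\]
The terms containing $\nabla\chi\cdot\nabla\Phi$ cancel in the sum. Those containing $\triangle\chi$ and $\dv\gamma$ are $O(\te_\lambda^{\,2})$ by Lemma \ref{window}.

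The remaining terms have the form $2\re\langle\ii cU,Q_iU\rangle=\langle\ii[Q_i,c]U,U\rangle$, with $c$ real and, after a cutoff, bounded in $C^\ell$. The commutator is bounded on $L^2$ uniformly in $\lambda$. If $\nu$ is far from $\lambda$, then $\PP_\nu[Q_i,c]=-\PP_\nu cQ_i$, and we can use \eqref{offdiag}. Thus $\PP_\nu[Q_i,c]\PP_{\nu'}$ has norm $\lesssim\rat\lambda\nu^{-2L}\rat\lambda{\nu'}^{-2L}$. By Lemma \ref{window} and \eqref{cover}, these terms are also $O(\te_\lambda^{\,2})$.
\end{proof}

For $R\ge\lambda$ define
\[
S_{\lambda,R}(u)^2=\sup_{0\le t\le T}\|u(t)\|_{\lambda,R}^2+\sup_{y_0}\sup_{1\le r\le\lambda}\frac\lambda r\int_0^T\!\!\int_{B(y_0,r)}e_\lambda(u;y)^2\dd y\dd t\;,
\]
and let $S_\lambda=S_{\lambda,\lambda}$. We use the weight $\omega(y)=\exp(-(1+|y-y_0|^2/R^2)^{1/2})$. For $g\ge0$, the integral $\int\omega g$ is controlled by the supremum of the integrals of $g$ over balls of radius $R$.

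\begin{proposition}\label{energy}
For $R\ge\lambda$,
\[
S_{\lambda,R}(u)^2\lesssim\|u(0)\|_{\lambda,R}^2+\sup_{y_0,q}\int_0^T\!\!\int_{\R^2}\omega\,\Big(\te_\lambda^{\,2}+\big|\re\langle F,qU\rangle\big|\Big)\dd y\dd t\;.
\]
\end{proposition}
\begin{proof}
We have $|p_q|\lesssim\lambda e_\lambda^2$ and $|\nabla\omega|\le\omega/R$, so $|\nabla\omega||p_q|\lesssim\omega\te_\lambda^{\,2}$. Integrating Lemma \ref{flux} with $q=\varphi_\lambda^2$ against $\omega$ bounds $\sup_t\int\omega e_\lambda^2\dd y$. This suffices when $\lambda=1$.

For $\lambda\ge2$, take $q=q_{\mathbf{e}}$ and integrate against $\omega(y)\arctan(\mathbf{e}\cdot(y-y_0)/r)$. The only term not already bounded is the one in which the derivative falls on the arctangent. Since $\mathbf{e}\cdot p_{q_{\mathbf{e}}}\gtrsim\lambda m_{q_{\mathbf{e}}}\ge0$, that term dominates $\frac\lambda r\int_0^T\int_{B(y_0,r)}m_{q_{\mathbf{e}}}$. Sum over $\mathbf{e}$.
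\end{proof}

\section{Multilinear Estimates}\label{s:multi}

In this section each input $u_j$ has a frequency $\lambda_j$, and $N_1\ge N_2\ge\cdots$ is the decreasing rearrangement of these frequencies.

\subsection{The cubic terms}

Define
\[
\Lambda(u_0,u_1,u_2,u_3)=\langle\cN(u_1,u_2,u_3),u_0\rangle\;,\qquad
\Lambda^q(u_0,u_1,u_2,u_3)=\Lambda(qu_0,u_1,u_2,u_3)-\Lambda(u_0,qu_1,u_2,u_3)\;.
\]
Both forms vanish unless $N_1\approx N_2$, and $\Lambda^q$ vanishes unless $\lambda_0\approx\lambda$ or $\lambda_1\approx\lambda$. By skew-symmetry,
\begin{equation}\label{skew}
2\re\langle\cN(U,\Phi,\Phi),qU\rangle=\Lambda^q(U,U,\Phi,\Phi)\;.
\end{equation}

\begin{lemma}\label{cubic}
Let $\mu=\min\big(\max(\lambda_0,\lambda_1),\max(\lambda_2,\lambda_3)\big)$. For every interval $I$,
\begin{align}
|\Lambda|&\lesssim N_1(N_3N_4)^{\frac12}\prod\|u_j\|_{L^2}\;,\label{c1}\\
\int_I|\Lambda|\dd t&\lesssim\mu^{-1}(N_3N_4)^{\frac12}\prod\|u_j\|_{Z(I)}\;,\label{c2}\\
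\int_I|\Lambda^q|\dd t&\lesssim\max(\lambda_0,\lambda_1)^{-1}(N_3N_4)^{\frac12+\varepsilon}\prod\|u_j\|_{Z(I)}\;.\label{c3}
\end{align}
\end{lemma}
\begin{proof}
It suffices to consider free waves in \eqref{c2} and \eqref{c3}. Note that $N_3\le\mu\le N_1$. By Bernstein's inequality and by \eqref{bilin}, arbitrary spatial translates of the $u_j$ satisfy
\begin{equation}\label{four}
\int\prod|u_j|\dd x\lesssim N_3N_4\prod\|u_j\|_{L^2}\;,\qquad
\iint\prod|u_j|\dd x\dd t\lesssim\frac{(N_3N_4)^{\frac12}}{N_1}\prod\|u_j(0)\|_{L^2}\;.
\end{equation}
This disposes of the term containing $\kappa$ in all three estimates. The rest of $\Lambda$ is
\begin{equation}\label{twobody}
\iint k(x-x')\cdot(\nabla_x-\nabla_{x'})\big(u_1(x)u_2(x')\big)\,\overline{u_0(x)u_3(x')}\dd x\dd x'\;.
\end{equation}
The function $\widehat k$ is a smooth symbol of order $-1$, so
\[
\|\PP_\nu k\|_{L^1}\lesssim\nu^{-1}\;,\qquad\|\nabla\PP_\nu k\|_{L^1}\lesssim1\;,\qquad\|\PP_\nu k\|_{L^\infty}\lesssim\nu\;.
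\]
In \eqref{twobody}, $\widehat k$ is evaluated at $\xi_0-\xi_1=\xi_2-\xi_3$. Call one of the pairs $(\lambda_0,\lambda_1)$, $(\lambda_2,\lambda_3)$ {\em unbalanced} if its ratio is at least $8$.

Suppose that some pair is unbalanced. Then only $O(1)$ pieces $\PP_\nu k$ contribute, with $\nu$ comparable to the maximum of that pair. In particular $\nu\gtrsim\mu$. The derivative in \eqref{twobody} costs at most $N_1$. So the bounds \eqref{four} hold for \eqref{twobody} with an extra factor $N_1/\nu$, which gives \eqref{c1} and \eqref{c2}. If $(\lambda_0,\lambda_1)$ is unbalanced, the same argument gives \eqref{c3}.

Suppose that both pairs are balanced, so that $\mu\approx N_3\approx N_4$. Only $\nu\lesssim\mu$ contributes, and the $L^\infty$ bound for $\PP_\nu k$ gives \eqref{c1}. For \eqref{c2}, use the orthogonal coordinates $z=(x-x')/\sqrt2$, $w=(x+x')/\sqrt2$ on $\R^4$. Since $G$ is radial,
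\[
k(x-x')\cdot(\nabla_x-\nabla_{x'})=c(|z|)\,\partial_\theta\;,\qquad|c(|z|)|\lesssim|z|^{-2}\;.
\]
The functions $u_1(x)u_2(x')$ and $u_0(x)u_3(x')$ are free waves on $\R^4$, and the evolution in $w$ is unitary. Place $|z|^{-1}|\partial_\theta|^{1/2}$ on each of them and apply \eqref{angular}. This bounds the time integral of the modulus of \eqref{twobody} by $C\prod\|u_j(0)\|_{L^2}$, which is \eqref{c2}.

It remains to prove \eqref{c3} when $\lambda_0\approx\lambda_1\approx\lambda$. The symbol of $\Lambda^q$ contains the factor
\[
q(\xi_0)-q(\xi_1)=(\xi_0-\xi_1)\cdot\int_0^1(\nabla q)\big(\xi_1+\tau(\xi_0-\xi_1)\big)\dd\tau\;.
\]
The inverse Fourier transform of $\nabla q$ has $L^1$ norm $\lesssim\lambda^{-1}$, and the factor $\xi_0-\xi_1$ turns $\PP_\nu k$ into its gradient. So for each $\nu$ we obtain \eqref{four} with an extra factor $N_1/\lambda$. If $(\lambda_2,\lambda_3)$ is unbalanced there are $O(1)$ values of $\nu$. Otherwise $\nu\lesssim\mu\approx N_3$, and there are $O(\log2N_3)$ values.
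\end{proof}

\subsection{The lower order terms}

The pairing $\langle\cR,u_0\rangle$ is a finite sum of expressions of the types
\begin{equation}\label{forms}
\int c_1f_1\;,\qquad\int c_1f_1\,k_i*(c_2f_2)\;,\qquad\int c_1f_1\,\big(k_i*(c_2f_2)\big)\big(k_{i'}*(c_3f_3)\big)\;.
\end{equation}
Each $f_j$ is a product of two inputs or their conjugates. The coefficients $c_j$ are polynomials in $\gamma$, $\dv\gamma$ and derivatives of the cutoff. (For the last term of $\cR$, move the outer convolution onto $\chi_j\Phi\overline{u_0}$.)

\begin{lemma}\label{lower}
Each form in \eqref{forms} is bounded by
\[
C\Big(\frac{N_2}{N_1}\Big)^{2L}\prod_{j\ge3}N_j^{\frac12+\varepsilon}\;\prod\|u_j\|_{L^2}\;\prod\|c_j\|_{C^{2L}}\;.
\]
\end{lemma}
\begin{proof}
Define $p>4$ by $1-\frac2p=\frac12+\varepsilon$, and let $\frac1r=\frac12+\frac1p$. Since $k\in L^m$ for $1\le m<2$, convolution with $k$ maps
\[
L^{p/2}\to L^\infty\;,\qquad L^1\to L^{(p/2)'}\;,\qquad L^r\to L^{r'}\cap L^4\;.
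\]
Place the two inputs of highest frequency in $L^2$, and the others in $L^2\cap L^p$. Either one $f_j$ lies in $L^1$, or two of them lie in $L^r$. The other $f_j$ lie in $L^2\cap L^{p/2}$. In each case H\"older's inequality and the mapping properties above bound the form, using only the $L^\infty$ norms of the $c_j$. Bernstein's inequality produces the factors $N_j^{1/2+\varepsilon}$. If $N_1\gg N_2$, then one of the $c_j$ can be restricted to frequencies $\gtrsim N_1$, which gains $N_1^{-2L}$.
\end{proof}

By \eqref{c1} and Lemma \ref{lower}, the Littlewood-Paley expansions of these forms converge absolutely when one input has bounded frequency and the others lie in $H^\sigma$. This justifies \eqref{local} and \eqref{skew} for $\cD^\sigma$ solutions. It also shows that the nonlinearity is continuous from $H^\sigma_\loc$ into distributions.

\section{A Priori Bounds}\label{s:apriori}

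We impose the following hypothesis, and allow all constants to depend on $K$.
\begin{enumerate}[(H)]
\item $(\phi,\alpha)$ is a $\cD^\sigma$ solution on $[0,T]$ with $T\le1$, $\beta$ is a background, and
\[
\|\curl\beta\|_{C^\ell}+\sup_t\|\alpha(t)-\beta\|_{C^\ell}+\sup_t\|\phi(t)\|_{H^\sigma_{\ul,\beta}}\le K\;.
\]
\end{enumerate}
Write $\te_\lambda=\te_\lambda(\phi(t);y)$ and $h_\lambda=\sum_{\nu\ge\lambda}(\nu/\lambda)^{1/2}\,\te_\nu$. Under (H) we have $\te_\lambda\le h_\lambda\lesssim\lambda^{-\sigma}$.

\begin{lemma}\label{fixed}
Assume (H). In \eqref{local}, for $j=0,1$, we have $\|\PP_\lambda\cR\|_{L^2}\lesssim h_\lambda$ and $\|\PP_\lambda(\partial_t-\ii\triangle)U\|_{L^2}\lesssim\lambda h_\lambda$.
\end{lemma}
\begin{proof}
The terms $\gamma\cdot\nabla U$ and $\nabla\chi_j\cdot\nabla\Phi$ contribute $O(\lambda\te_\lambda)$ by Lemma \ref{window}. Test $\cN$ and $\cR$ against a unit vector $u_0$ of frequency $\lambda$, and decompose the other inputs. An input of frequency $\nu$ has norm $\lesssim\te_\nu\lesssim\nu^{-\sigma}$. For inputs other than $u_0$ and the two of highest frequency, this bound is summable against $\nu^{1/2+\varepsilon}$.

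If $u_0$ is one of the two inputs of highest frequency, then \eqref{c1} gives $\lambda\te_\lambda$ for $\cN$. Lemma \ref{lower} gives $\sum_\nu\rat\lambda\nu^{-2L}\te_\nu\lesssim\te_\lambda$ for $\cR$. Otherwise, the bounds for $\cN$ and $\cR$ are respectively
\[
\sum_{N_1\ge\lambda}N_1^{1-\sigma}\lambda^{\frac12}\,\te_{N_1}\le\lambda h_\lambda\;,\qquad
\sum_{N_1\ge N_2\ge\lambda}\Big(\frac{N_2}{N_1}\Big)^{2L}N_2^{-\sigma}\lambda^{\frac12+\varepsilon}\,\te_{N_1}\lesssim h_\lambda\;.\qedhere
\]
\end{proof}

Let $\cI_\lambda$ be the partition of $[0,T]$ by the points of $\lambda^{-1}\mathbb{Z}$. These partitions are nested. For $I\in\cI_\lambda$, let $I^*$ be the union of $I$ with the preceding interval, if there is one. Put
\[
Z_\lambda(u;I,y)=\sum_{j=0,1}\|\PP_\lambda(\chi_ju^y)\|_{Z(I)}\;.
\]
The supremum of the $L^2$ norm over $I$ is at most its average over the preceding interval plus the $L^1(I^*,L^2)$ norm of the source. On the first interval we use the value at $t=0$ in place of the average. Hence
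\begin{equation}\label{Zgen}
Z_\lambda(u;I,y)\lesssim\mathbf{1}_{0\in I}\,\te_\lambda(u(0);y)+\int_{I^*}\Big(\lambda\te_\lambda(u;y)+\sum_{j=0,1}\|\PP_\lambda(\partial_t-\ii\triangle)(\chi_ju^y)\|_{L^2}\Big)\dd t\;.
\end{equation}
Under (H), Lemma \ref{fixed} and the Cauchy-Schwarz inequality now give
\begin{equation}\label{Zphi}
Z_\lambda(\phi;I,y)\lesssim\lambda^{-\sigma}\;,\qquad
\sum_{I\in\cI_\lambda}Z_\lambda(\phi;I,y)^2\lesssim\te_\lambda(\phi(0);y)^2+\lambda\int_0^Th_\lambda^2\dd t\;.
\end{equation}

\begin{proposition}\label{envelope}
Assume (H), and let $R_0\ge1$. Suppose that $c_\lambda>0$ satisfies
\[
(\lambda/\nu)^{s+\varepsilon}\le c_\nu/c_\lambda\le(\lambda/\nu)^{\sigma-\varepsilon}\quad\text{for }\nu\ge\lambda\;,
\]
and that $\|\phi(0)\|_{\lambda,\lambda R_0}\le c_\lambda$ for all $\lambda$. Then $S_{\lambda,\lambda R_0}(\phi)\lesssim c_\lambda$ for all $\lambda$, uniformly in $R_0$.
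\end{proposition}
\begin{proof}
Let $f(t)=\sup_{t'\le t}\sup_\lambda c_\lambda^{-1}\|\phi(t')\|_{\lambda,\lambda R_0}$. We may replace $c_\lambda$ by $c_\lambda+\delta\lambda^{-\sigma}$ and let $\delta\to0$ at the end. Since $\phi$ is bounded in $X^\sigma$, we may therefore assume that $f$ is bounded. By \eqref{cover} and $\sigma-\varepsilon>\frac12$,
\begin{equation}\label{hbound}
\|h_\lambda(t)\|_{L^2(B(y_0,\lambda R_0))}\lesssim f(t)c_\lambda\;.
\end{equation}
Apply Proposition \ref{energy} to \eqref{local}, with $R=\lambda R_0$, and put $\mathfrak{f}=1+\int_0^Tf^2\dd t$. By Lemma \ref{fixed} and \eqref{hbound}, the terms $\te_\lambda^{\,2}$ and $\langle\cR,qU\rangle$ contribute $O(c_\lambda^2\mathfrak{f})$.

For the cubic term use \eqref{skew} and decompose the four inputs. In each non-zero piece, $N_1\ge\max(\lambda_0,\lambda_1)\gtrsim\lambda$. Apply \eqref{c3} on each interval of $\cI_{N_1}$. Use the first bound in \eqref{Zphi} for the frequencies $N_3$ and $N_4$. Use the second for $N_1\approx N_2$, together with \eqref{hbound} at those frequencies. The total contribution is
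\[
\lesssim\sum_{N_1\gtrsim\lambda}\ \sum_{N_3,N_4}\lambda^{-1}(N_3N_4)^{\frac12+\varepsilon-\sigma}N_1c_{N_1}^2\,\mathfrak{f}\lesssim c_\lambda^2\,\mathfrak{f}\;.
\]
Thus $S_{\lambda,\lambda R_0}(\phi)^2\lesssim c_\lambda^2\mathfrak{f}$. The same argument on $[0,t]$ gives $f(t)^2\lesssim1+\int_0^tf^2$. Gronwall's inequality yields $f\lesssim1$, and the claim follows.
\end{proof}

Take $R_0=1$ and
\begin{equation}\label{cdef}
c_\lambda=\lambda^{-s}\sum_\nu\rat\lambda\nu^{-\varepsilon}\nu^s\|\phi(0)\|_{\nu,\nu}\;.
\end{equation}
Alternatively, use $\|e_\nu(\phi(0);\cdot)\|_{L^2(\R^2)}$ in \eqref{cdef} and let $R_0\to\infty$. We obtain, under (H),
\begin{equation}\label{apriori}
\sum_\lambda\lambda^{2s}S_\lambda(\phi)^2\lesssim\|\phi(0)\|_{X^s}^2\;,\qquad
\sup_t\|\phi(t)\|_{H^s_\beta}\lesssim\|\phi(0)\|_{H^s_\beta}\;.
\end{equation}

\section{Difference Estimates}\label{s:diff}

\begin{theorem}\label{diff}
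Let $(\phi,\alpha)$ and $(\phi',\alpha')$ satisfy (H) with the same $\beta$, $K$ and $T$, and let $\phi(0),\phi'(0)$ have $X^s_\beta$ norm at most $K$. If $T$ is small enough, depending on $s$, $\sigma$ and $K$, then \eqref{lip} holds on $[0,T]$ with $C=C(s,\sigma,K)$.
\end{theorem}

The proof occupies this section. Let $v=\phi-\phi'$ and
\[
M^2=\sum_\lambda\lambda^{2s-2}S_\lambda(v)^2+\sup_t\|\alpha(t)-\alpha'(t)\|_{C^\ell}^2\;.
\]
This is finite by \eqref{apriori} and (H), and we may assume that $M>0$. To treat the three functions together, we put
\[
\he_\lambda=\te_\lambda(\phi)+\te_\lambda(\phi')+\frac{\te_\lambda(v)}{\lambda M}\;,\qquad
\widehat Z_\lambda=Z_\lambda(\phi)+Z_\lambda(\phi')+\frac{Z_\lambda(v)}{\lambda M}\;,
\]
\[
d_\lambda=\lambda^{-\varepsilon}+\sum_\nu\rat\lambda\nu^{-\varepsilon}\nu^s\Big(S_\nu(\phi)+S_\nu(\phi')+\frac{S_\nu(v)}{\nu M}\Big)\;.
\]
Then $\|d\|_{\ell^2}\lesssim1$, $d_\lambda\ge\lambda^{-\varepsilon}$, $d_\nu\le\rat\lambda\nu^\varepsilon d_\lambda$ and $\he_\nu\le\rat\lambda\nu^{L+1}\he_\lambda$. For $1\le r\le\lambda$ and any $\nu$, a covering argument gives
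\[
\int_0^T\!\!\int_{B(y_0,r+10)}e_\nu(u;y)^2\dd y\dd t\lesssim\frac r\lambda\rat\lambda\nu^2S_\nu(u)^2\;.
\]
Together with \eqref{cover}, this yields, for all $t,y,y_0$ and $1\le r\le\lambda$,
\begin{gather}
\he_\lambda(t,y)+\|\he_\lambda(t)\|_{L^2(B(y_0,\lambda))}\lesssim\lambda^{-s}d_\lambda\;,\label{e1}\\
\int_0^T\he_\lambda(t,y)^2\dd t+\frac1r\int_0^T\!\!\int_{B(y_0,r)}\he_\lambda^{\,2}\dd y\dd t\lesssim\lambda^{-1-2s}d_\lambda^2\;.\label{e2}
\end{gather}

Let $V=\chi_jv^y$ and $\Psi=\chi_{j+1}v^y$. Subtracting the two copies of \eqref{local} gives
\begin{equation}\label{veq}
(\partial_t-\ii\triangle+2\gamma\cdot\nabla)V+2\ii\nabla\chi_j\cdot\nabla\Psi
=\cN(V,\Phi,\Phi)+\cN(U',\Psi,\Phi)+\cN(U',\Phi',\Psi)+\cR_v\;,
\end{equation}
where $\cR_v=\cR-\cR'-2(\gamma-\gamma')\cdot\nabla U'$.

\subsection{Bounds on short time intervals}

\begin{lemma}\label{short}
We have
\begin{equation}\label{Rv}
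\|\PP_\lambda\cR_v\|_{L^2}\lesssim M\Big(\lambda\he_\lambda+\lambda^{\frac12+\varepsilon}\sum_{\nu\ge\lambda}\nu\,\he_\nu^{\,2}\Big)\;.
\end{equation}
Moreover $\widehat Z_\lambda(I,y)\lesssim\lambda^{-s}d_\lambda$, and for $1\le r\le\lambda$,
\begin{equation}\label{Zhat}
\int_{B(y_0,r)}\sum_{I\in\cI_\lambda}\widehat Z_\lambda(I,y)^2\dd y\lesssim\big(1+\min(r,\lambda T)+r\lambda^{-2\varepsilon}\big)\lambda^{-2s}d_\lambda^2\;.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{window}, the term $(\gamma-\gamma')\cdot\nabla U'$ contributes $O(M\lambda\he_\lambda)$. Every other term on the right of \eqref{veq} expands into multilinear terms with exactly one difference factor. That factor is either a piece of $v$, or a coefficient of size $O(M)$. So we may bound each input of frequency $\nu$ by $\he_\nu$, at the cost of one overall factor $N_1M$.

We now argue as in Lemma \ref{fixed}. When the test function is not one of the two highest inputs, we keep the factor $\he_{N_1}\he_{N_2}$. Lemma \ref{lower} gives \eqref{Rv}. For the cubic terms, \eqref{c1} gives the bound
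\[
M\Big(\lambda^2\he_\lambda+\lambda^{\frac12}\sum_{\nu\ge\lambda}\nu^2\he_\nu^{\,2}\Big)\;.
\]
For $\phi$ and $\phi'$ the same computation applies without the factor $N_1M$. Thus, for each $u\in\{\phi,\phi',v/(\lambda M)\}$, the integrand in \eqref{Zgen} is
\[
\lesssim\lambda\he_\lambda+g_\lambda\;,\qquad g_\lambda=\lambda^{-\frac12}\sum_{\nu\ge\lambda}\nu^2\he_\nu^{\,2}\;.
\]
The sum defining $g_\lambda$ is not controlled at a fixed time when $s<1$. However, \eqref{e2} gives
\[
\int_0^Tg_\lambda(t,y)\dd t+\frac1r\int_0^T\!\!\int_{B(y_0,r)}g_\lambda\dd y\dd t
\lesssim\lambda^{-\frac12}\sum_{\nu\ge\lambda}\nu^{1-2s}\lesssim\lambda^{-s-\varepsilon}d_\lambda\;.
\]
The pointwise bound for $\widehat Z_\lambda$ now follows from \eqref{Zgen} and \eqref{e1}. Also
\[
\sum_{I\in\cI_\lambda}\widehat Z_\lambda^2\lesssim\he_\lambda(0,y)^2+\lambda\int_0^T\he_\lambda^{\,2}\dd t+\Big(\sup_{y'}\int_0^Tg_\lambda(t,y')\dd t\Big)\int_0^Tg_\lambda\dd t\;.
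\]
Integrate over $B(y_0,r)$. For the middle term use both \eqref{e1} and \eqref{e2}. This gives \eqref{Zhat}.
\end{proof}

\subsection{Proof of Theorem \ref{diff}}

Apply Proposition \ref{energy} to \eqref{veq}, with $j=0$ and $R=\lambda$. Let $N_*$ be a large dyadic number. We claim that
\begin{equation}\label{claim}
S_\lambda(v)^2\lesssim\|v(0)\|_{\lambda,\lambda}^2+\big(C(N_*)T+N_*^{-\varepsilon}\big)M^2\lambda^{2-2s}d_\lambda^2\;.
\end{equation}

{\em Lower order terms.} By \eqref{e1}, the term $\te_\lambda(v)^2$ contributes $O(TM^2\lambda^{2-2s}d_\lambda^2)$. By \eqref{Rv} and \eqref{e1}, at each time,
\[
\int\omega\,|\langle\cR_v,qV\rangle|\dd y\lesssim M^2\Big(\lambda^{2-2s}d_\lambda^2+\lambda^{1-s}d_\lambda\cdot\lambda^{\frac12+\varepsilon}\lambda^{1-2s}\Big)\lesssim M^2\lambda^{2-2s}d_\lambda^2\;.
\]

{\em Cubic terms.} By skew-symmetry, as in \eqref{skew}, we must estimate
\[
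\Lambda^q(V,V,\Phi,\Phi)\;,\qquad\Lambda(qV,U',\Psi,\Phi)\;,\qquad\Lambda(qV,U',\Phi',\Psi)\;.
\]
Decompose the inputs. Each non-zero piece contains two pieces of $v$. One of them, which we call the test input, is in slot $0$ or $1$ and has frequency $\approx\lambda$. Let $\lambda_v$ be the frequency of the other.

The pieces with $N_1\le N_*$ occur only for $\lambda\lesssim N_*$. By \eqref{c1} and \eqref{e1} they contribute at most $C(N_*)TM^2$. This is acceptable because $d_\lambda\ge\lambda^{-\varepsilon}$.

For $N_1>N_*$, apply \eqref{c3} to the first form and \eqref{c2} to the other two, on each interval of $\cI_{N_1}$. The two pieces of $v$ cost a factor $\lambda\lambda_vM^2$ relative to $\widehat Z$. In the first form, $\lambda_v\le\max(\lambda_0,\lambda_1)$. In the other two, $\lambda_v\le\max(\lambda_2,\lambda_3)$ and $\max(\lambda_0,\lambda_1)\gtrsim\lambda$, so $\lambda_v/\mu\lesssim N_1/\lambda$. In all cases, the piece is bounded on $I$ by
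\[
CM^2N_1(N_3N_4)^{\frac12+\varepsilon}\prod_{j=1}^4\widehat Z_{N_j}\;,
\]
where $\widehat Z_{N_j}$ is taken on the interval of $\cI_{N_j}$ that contains $I$.

Bound $\widehat Z_{N_3}$ and $\widehat Z_{N_4}$ pointwise. For $N_1\approx N_2\gtrsim\lambda$, use the Cauchy-Schwarz inequality and \eqref{Zhat} on balls of radius $\min(\lambda,N_2)\approx\lambda$. After summation in $I$ and integration against $\omega$, the piece contributes
\[
\lesssim\tau\,M^2N_1(N_3N_4)^{\frac12+\varepsilon-s}\,\lambda N_1^{-2s}d_{N_1}^2
=\tau\,M^2\lambda^{2-2s}\Big(\frac\lambda{N_1}\Big)^{2s-1}(N_3N_4)^{\frac12+\varepsilon-s}d_{N_1}^2\;.
\]
We may always take $\tau=1$. If the test input is one of the two highest, then $N_1\approx\lambda$ and \eqref{Zhat} allows $\tau=T+N_1^{-\varepsilon}$. If it is not, then $\lambda\lesssim N_3$, so $1\lesssim N_1^{-\varepsilon}(N_1/\lambda)^\varepsilon N_3^\varepsilon$. Since $d_{N_1}\lesssim(N_1/\lambda)^\varepsilon d_\lambda$, in both cases the contribution is
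\[
\lesssim(T+N_*^{-\varepsilon})M^2\lambda^{2-2s}d_\lambda^2\Big(\frac\lambda{N_1}\Big)^{2s-1-3\varepsilon}(N_3N_4)^{\frac12+2\varepsilon-s}\;.
\]
This is summable over $N_1\gtrsim\lambda$ and over $N_3,N_4$, because $s-\frac12>4\varepsilon$. We have proved \eqref{claim}.

{\em The potential.} The derivatives of $\partial_t(\alpha-\alpha')$ at $y$ are pairings of $(J-J')(y+\cdot)$ with derivatives of $\eta$. By \eqref{current}, these are sums of forms \eqref{forms} and of forms $\int c\,\overline{u_1}\nabla u_2$. The latter obey Lemma \ref{lower} with an extra factor $N_1$. Each form has one difference factor, which costs at most $N_1M$. The pairings are therefore $\lesssim M\sum_\nu\nu^2\he_\nu(t,y)^2$. Use \eqref{e1} for $\nu\le N_*$ and \eqref{e2} for $\nu>N_*$ to get
\[
\sup_t\|(\alpha-\alpha')(t)\|_{C^\ell}\le\|(\alpha-\alpha')(0)\|_{C^\ell}+C\big(C(N_*)T+N_*^{-\varepsilon}\big)M\;.
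\]

Multiply \eqref{claim} by $\lambda^{2s-2}$, sum over $\lambda$, and add the square of the last estimate. Choose $N_*$ large and then $T$ small, so that the terms containing $M^2$ can be absorbed. We obtain $M\lesssim\|v(0)\|_{X^{s-1}}+\|(\alpha-\alpha')(0)\|_{C^\ell}$, which proves Theorem \ref{diff}.\qed

\section{Completion of the Proof of the Main Theorem}

\subsection{Proof of Theorem \ref{main}: Regularity and uniqueness}\label{s:reg}

For a $\cD^\sigma$ solution put $n(t)=\|\phi(t)\|_{H^\sigma_{\ul,\alpha(t)}}$, and suppose that $n\le K$ on an interval. At each time, use \eqref{current} with the background $\alpha(t)$. Since $\sigma>\frac12$, we have $\|a\|_{L^\infty}\lesssim\|\Phi\|_{H^\sigma}^2$, and $\overline\Phi\nabla\Phi$ is bounded as a distribution. Therefore
\begin{equation}\label{alphat}
\|\partial_t\alpha\|_{C^m}\le C(m,K)\qquad\text{for every }m\;.
\end{equation}
It follows that (H) holds with $\beta=\alpha(0)$ on each unit subinterval of $[0,T_1]$, with a constant depending on $K$ and $T_1$. Iterating \eqref{apriori} proves \eqref{persist}.

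For a $\cD^s$ solution, Lemma \ref{fixed} and \eqref{apriori} give, uniformly in $y$,
\[
\|\PP_\lambda(U(t)-U(t'))\|_{L^2}\lesssim\min\big(\lambda^2|t-t'|,\lambda^{-s}\big)\;.
\]
Combined with the uniform tail bound in \eqref{apriori}, this shows that $\phi$ is continuous in $X^s_{\alpha(0)}$. Since $\sigma<s$, it also shows that $U$ is H\"older continuous in $H^\sigma$. By \eqref{alphat}, passing from the background $\alpha(t)$ to $\alpha(t')$ multiplies $U$ by a function that is $1+O(|t-t'|)$ in $C^1(B_2)$. Hence $n$ is H\"older continuous, with constants that depend only on $K$ and the initial size.

If the initial size is at most $D$, then $n(0)\le K_0(D)$. A continuity argument with $K=K_0+1$ now gives $T=T(s,D)>0$ such that
\begin{equation}\label{lifespan}
\|\phi(t)\|_{X^s_{\alpha(0)}}+\|\phi(t)\|_{X^s_{\alpha(t)}}\le C(s,D)\|\phi(0)\|_{X^s_{\alpha(0)}}
\end{equation}
for all $t\in[0,T]$ at which the solution is defined.

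After decreasing $T$, Theorem \ref{diff} gives \eqref{lip}. It also gives uniqueness: if two $\cD^s$ solutions agree at a time $t_0$, we apply it with $\beta=\alpha(t_0)$ and iterate. Finally, suppose that data converge in $X^s_\beta\times(\beta+C^\ell)$. Then the sequences $\lambda^sc_\lambda$ from \eqref{cdef} converge in $\ell^2$. By Proposition \ref{envelope}, the high frequency tails of the solutions are uniformly small in $X^s_\beta$. With \eqref{lip}, this gives convergence in $C([0,T],X^s_\beta)$.

\subsection{Proof of Theorem \ref{main}: Existence of solutions}

We begin with a compactness lemma. Together with \eqref{lifespan}, it also gives the last assertion of Theorem \ref{main}(ii).

\begin{lemma}\label{compact}
Let $(\phi_n,\alpha_n)$ be $\cD^s$ solutions on $[0,T]$ of uniformly bounded size. If their data converge in $L^2_\loc\times C^\infty_\loc$, then they converge in $C([0,T],H^\sigma_\loc\times C^\infty_\loc)$ to a $\cD^s$ solution. If they satisfy \eqref{CSS}, then so does the limit.
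\end{lemma}
\begin{proof}
By \eqref{alphat}, $\alpha_n$ is bounded and equicontinuous in $C^\infty_\loc$. Hence $\phi_n$ is bounded in $L^\infty_tH^s_\loc$. By Lemma \ref{fixed}, $\partial_t\phi_n$ is bounded in $L^\infty_tH^{-2}_\loc$. The Arzel\`a-Ascoli theorem gives a convergent subsequence. The nonlinear terms converge as distributions, by the remark after Lemma \ref{lower}. The functions $e_\lambda(\phi_n(t);\cdot)$, taken with the backgrounds $\alpha_n(t)$, converge locally uniformly. By Fatou's lemma the limit has bounded size. By uniqueness, the whole sequence converges.
\end{proof}

\begin{lemma}\label{approx}
Let $(\phi,\alpha)\in\cD^s$ have size at most $D$. There are $(\phi_n,\alpha_n)\in\cD^s$ with $\phi_n\in C_c^\infty$ and size at most $C(s,D)$ that converge to $(\phi,\alpha)$ in $L^2_\loc\times C^\infty_\loc$. If $s=1$, $\DD_x\phi\in L^2$ and $\phi\in L^4$, then the energies can be made to converge as well.
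\end{lemma}
\begin{proof}
Let $\theta_n(x)=\theta(|x|-n)$, where $\theta$ is smooth, $\theta=1$ on $(-\infty,0]$ and $\theta=0$ on $[1,\infty)$. By Lemma \ref{window}, $\|\theta_n\phi\|_{X^s_\alpha}\le C(s,D)$. Choose $\phi_n\in C_c^\infty(B_{n+2})$ with $\|\phi_n-\theta_n\phi\|_{H^s}\le\delta_n$, where $\delta_n\to0$ as fast as we please. To restore the constraint, put
\[
g_n=-\tfrac12\eta*\big(|\phi_n|^2-|\phi|^2\big)\;,\qquad\alpha_n(x)=\alpha(x)+x^\perp\int_0^1\tau g_n(\tau x)\dd\tau\;.
\]
Then $\curl\alpha_n=\curl\alpha+g_n=-\frac12\eta*|\phi_n|^2$.

Each derivative of $g_n$ is bounded uniformly in $n$. On $B_{n-1}$, its derivatives of order at most $n$ are as small as we please, and so are those of $\alpha_n-\alpha$. For $|x|\le n+6$, the set of $\tau\in[0,1]$ with $|\tau x|\ge n-1$ has measure $O(1/n)$. Hence $\alpha_n-\alpha$ is bounded in $C^\ell(B_{n+6})$, uniformly in $n$. The norm $\|\phi_n\|_{X^s_{\alpha_n}}$ involves $\alpha_n$ only on that ball, so it is at most $C(s,D)$.

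For the last claim, let $\Omega_n=\{n-1\le|x|\le n+2\}$. The difference of the potentials $A_x$ of $(\phi_n,\alpha_n)$ and $(\phi,\alpha)$ is as small as we please on $B_{n-1}$, and is $O(1)$ on $\Omega_n$. So the covariant gradient of $\phi_n$ differs from $\theta_n\DD_x\phi$ in $L^2$ by $o(1)+O(\|\phi\|_{L^2(\Omega_n)})$. Now
\[
\|\phi\|_{L^2(\Omega_n)}^4\lesssim n\|\phi\|_{L^4(\Omega_n)}^4\;,\qquad\sum_n\|\phi\|_{L^4(\Omega_n)}^4<\infty\;.
\]
Therefore $\|\phi\|_{L^2(\Omega_n)}\to0$ along a subsequence. Also $\phi_n\to\phi$ in $L^4$, and the claim follows.
\end{proof}

We solve the equation for the approximate data by means of \cite[Theorem 1.1]{Lim}, in the following form. {\em In the Coulomb gauge, data in $C_c^\infty$ with $H^1$ norm at most $D_1$ have a solution in $C_tH^m$, for every $m\ge1$, on a time interval that depends only on $m$ and $D_1$. On that interval $\|\phi(t)\|_{H^m}\le C(m,D_1)\|\phi(0)\|_{H^m}$.} Thus the solution exists and is smooth as long as its $H^1$ norm is bounded. It conserves charge and energy.

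The potential $A_x$ of $(\phi_n,\alpha_n)$ has the same curl as the Coulomb potential of $\phi_n$. So a smooth gauge transformation puts these data in the Coulomb gauge. Take the corresponding maximal solution, and transform it by the smooth function $f$ that undoes this gauge transformation at $t=0$ and satisfies
\[
\partial_tf=A_0-k_j*J_j\;.
\]
The result solves \eqref{LC}, with $\alpha=A_x+\frac12k*|\phi|^2$. It is a $\cD^s$ solution, because the size is gauge-invariant and is controlled by the $H^s$ norm in the Coulomb gauge.

By \eqref{lifespan}, its size is at most $C(s,D)$ on the part of $[0,T(s,D)]$ where it exists. In particular its $L^4$ norm on unit squares is bounded there. The Gagliardo-Nirenberg inequality on unit squares and the diamagnetic inequality give
\[
\|\phi\|_{L^4}^4\le C(s,D)\|\phi\|_{L^2}\big(\|\phi\|_{L^2}+\|\DD_x\phi\|_{L^2}\big)\;.
\]
So, for each $n$, the conservation laws bound $\|\DD_x\phi\|_{L^2}$ and $\|\phi\|_{L^4}$. In the Coulomb gauge $\|A_x\|_{L^4}\lesssim\|\phi\|_{L^2}\|\phi\|_{L^4}$, so the $H^1$ norm in that gauge is bounded as well. The approximate solutions therefore exist on all of $[0,T(s,D)]$, and Lemma \ref{compact} produces the required solution.

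The continuation criterion follows from \eqref{persist}, \eqref{alphat} and local existence. This completes the proof of Theorem \ref{main}.\qed

\subsection{Proof of Corollary \ref{global}}

Let $\DD_+=\DD_1+\ii\DD_2$. The Gauss law gives the Bogomol'nyi identity
\begin{equation}\label{bog}
|\DD_x\phi|^2=|\DD_+\phi|^2+\tfrac12|\phi|^4+\curl J\;.
\end{equation}
Suppose that $\DD_x\phi\in L^2$, and integrate \eqref{bog} against $\chi_R^4$, where $\chi_R=\chi(\cdot/R)$. The last term contributes $O(R^{-1/2}\|\chi_R\phi\|_{L^4}\|\DD_x\phi\|_{L^2})$. Letting $R\to\infty$, we find that $\|\phi\|_{L^4}^4\le2\|\DD_x\phi\|_{L^2}^2$ and
\begin{equation}\label{coerce}
\cE=\int\Big(\frac12|\DD_+\phi|^2+\frac{1+\kappa}4|\phi|^4\Big)\dd x\;.
\end{equation}
For $\kappa>-1$, the energy therefore controls $\|\DD_x\phi\|_{L^2}$ and $\|\phi\|_{L^4}$.

Next we check that the energy controls the $\cD^1$ size. Take $\beta=\alpha$, which is a background since $\phi\in L^4$. We have $\|k*|\phi|^2\|_{L^4}\lesssim\|\phi\|_{L^4}^2$, and $|\beta^y|\lesssim\|\phi\|_{L^4(B(y,3))}^2$ on $B_2$. So \eqref{framez} gives
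\[
\int\|\nabla\phi^y\|_{L^2(B_2)}^2\dd y\lesssim\|\DD_x\phi\|_{L^2}^2+\|\phi\|_{L^4}^6\;.
\]
Split $\phi^y$ into its mean over $B_2$ and the rest. By Poincar\'e's inequality, the rest contributes at most a constant times this integral to $\|\phi\|_{X^1}^2$. The mean is $O(\|\phi\|_{L^4})$, so it contributes $\lesssim\|\phi\|_{L^4}^2\sum_\lambda\lambda^4\|\PP_\lambda\chi\|_{L^2}^2$. Thus $\|\phi\|_{X^1_\alpha}\le C(\cE)$.

For (i), use the approximate data of Lemma \ref{approx} with converging energies. Their solutions conserve energy, so they have bounded $\cD^1$ size, uniformly in $n$ and $t$. In particular they are global. Lemma \ref{compact} gives a global solution. Both terms of \eqref{coerce} are lower semicontinuous, so $\cE(t)\le\cE(0)$. Starting instead from time $t$ and using uniqueness gives the reverse inequality.

For (ii), periodicity is preserved by uniqueness. Suppose first that the data are smooth. The solution is then smooth by \eqref{persist}, and it conserves the energy of a period cell. The current $J$ is periodic, so \eqref{coerce} holds on the cell. Hence $\|\phi(t)\|_{H^1_{\ul,\alpha(t)}}$ is bounded in terms of this energy, and the solution is global.

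In general, $e_\lambda(\phi;\cdot)$ is periodic, so the $X^s$ norm is equivalent to the $H^{s+1}$ norm on a cell. Approximate $\phi^\ini$ in that norm by smooth $\phi_n$ with the same periodicity, normalised to have the same charge per cell. The function $-\frac12\eta*(|\phi_n|^2-|\phi^\ini|^2)$ is periodic with mean zero. It is therefore the curl of a periodic field that tends to zero in every $C^m$, and we add this field to $\alpha^\ini$. The cell energies are bounded. By \eqref{persist} and \eqref{alphat}, the solutions have uniformly bounded size on each bounded time interval. Lemma \ref{compact} concludes the proof.\qed

\subsection{Proof of Proposition \ref{sharp}}

Fix $f\in C_c^\infty(B_1)$ with $f(0)\ne0$. For large $N$, let $\psi$ be the Coulomb gauge solution with data $N^{-s}f$. By Lim's theorem it exists on an interval independent of $N$, with $\|\psi(t)\|_{H^2}\lesssim N^{-s}$. The equation then gives $\|\psi(t)-N^{-s}f\|_{L^2}\lesssim N^{-s}|t|$.

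The system \eqref{CSS} is Galilean invariant. With $\mathbf{e}_1=(1,0)$, the functions
\[
\ee^{\ii(\pm Nx_1-N^2t)}\psi(t,x\mp2Nt\,\mathbf{e}_1)
\]
are therefore solutions, with the translates of $A_x$ and $A_0\mp2NA_1$ as potentials. Transform them to the gauge \eqref{LC}, keeping the data fixed, and call the results $(\phi^\pm,\alpha^\pm)$. Then $\alpha^+(0)=\alpha^-(0)$, and this field is bounded in every $C^m$, uniformly in $N$. Since $\phi^\pm(0)=N^{-s}\ee^{\pm\ii Nx_1}f$,
\[
\|\phi^\pm(0)\|_{X^s}\lesssim1\;,\qquad\|\phi^+(0)-\phi^-(0)\|_{X^{s-1}}\lesssim N^{-1}\;.
\]
At the time $t=2/N$ and the point $x=4\mathbf{e}_1$, the constraint in \eqref{LC} gives
\[
\curl(\alpha^+-\alpha^-)=-\tfrac12\Big((\eta*|\psi(t)|^2)(0)-(\eta*|\psi(t)|^2)(8\mathbf{e}_1)\Big)
=-\tfrac12N^{-2s}\Big((\eta*|f|^2)(0)+O(N^{-1})\Big)\;.
\]
So the left side of \eqref{lip} is $\gtrsim N^{-2s}$, while the right side is $\lesssim N^{-1}$. Since $2s<1$, the bound fails as $N\to\infty$.\qed

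\end{document}
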